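\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}
\newcommand{\ind}{\mathop{\perp\!\!\!\perp}\nolimits}
\newcommand{\uth}{\mathrm{U}^{\text{\th}}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\title{Minimal orders and trichotomy in dependent theories}
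\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the trichotomy theorem of Peterzil and Starchenko from o-minimal
structures to densely ordered \th-minimal sets in arbitrary dependent rosy
theories. Such a set is trivial, or linear, or its definable cuts carry a real
closed field. The main step is a separation of variables theorem: under
dependence, a definable function into such an order is, at independent
arguments, a continuous function of maps which each involve only one argument.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Two questions lie behind this paper. The first concerns minimal types. Onshuus
and Usvyatsov \cite{OU} showed that in a rosy theory every type of finite
$\uth$-rank is \th-equidominant with a finite product of \th-minimal types. One
would then like to know that a \th-minimal type obeys Zilber's trichotomy: it
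is trivial, or linear, or it comes from a field. For stable types this is false
\cite{Hr}. It is true in o-minimal structures, by a theorem of Peterzil and
Starchenko \cite{PS}, and for one-dimensional types in structures definable in
an o-minimal structure, by work of Hasson, Onshuus and Peterzil \cite{HOP} (see
also \cite{HO}). These results start from an ambient o-minimal structure. Does
the trichotomy hold for an ordered \th-minimal set in an arbitrary dependent
theory, where no such structure is given?

We answer this positively for dense orders (Theorem \ref{trichotomy} and
Corollary \ref{rosycor}). Let $L$ be a dense linear order of $\uth$-rank $1$ in
a dependent rosy theory. If algebraic closure on $L$ is not trivial, then an
interval of definable cuts of $L$ carries a natural o-minimal structure with a
local group. If algebraic closure is not linear, this structure defines a real
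closed field, and the Shelah expansion of every $\aleph_1$-saturated model
interprets $(\R,+,\cdot)$. We assume no group operation, no continuity of
definable functions and no bound on the dp-rank.

The second question comes from the main obstacle to the first. An ordered
structure with exchange and with very simple open sets may still define
functions with dense graphs; see \cite{BCH} and \cite{Ch} for examples. So
algebraic closure need not be visible in the topology. In familiar dependent
structures, however, all discontinuity is due to maps of one argument. For a
derivation $\delta$, say, $\delta(ux)=u\,\delta(x)+x\,\delta(u)$ is a
continuous function of $(u,\delta u)$ and $(x,\delta x)$. Is this a consequence
of dependence? We show that it is. For every definable function $f(u,x)$ with
values in $L$, the matrices $(f(u_i,x_j))_{i,j}$ of a large enough size form a
nowhere dense set (Theorem \ref{matrix}). It follows that at independent
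arguments, and over an independent extension of the base,
\[
f(u,x)=G(\alpha(u),\beta(x))
\]
with $G$ continuous (Theorem \ref{separation}). This is what allows us to pass
from algebraic closure to an o-minimal structure.

O-minimal structures have been extracted from more complicated ones before.
Wencel \cite{We} constructed an o-minimal completion of a non-valuational
weakly o-minimal group (see also \cite{BHP}). Miller and Speissegger \cite{MS}
and Dolich, Miller and Steinhorn \cite{DMS} gave conditions for the open core
of a structure to be o-minimal, and And\'ujar Guerrero \cite{AG} studies open
cores under $\mathrm{NTP}_2$. Our topological arguments adapt ideas from these
papers, together with the use of directed unions in \cite{SW}. We give them in
full because we have neither a group nor definable completeness. An o-minimal
open core by itself says little about the rest of a structure \cite{HNW}, and
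the new ingredient is Section \ref{sec:separation}.

\bigskip

The remainder of this section fixes the definitions. Section \ref{sec:free}
develops a notion of genericity for tuples of cuts. Section
\ref{sec:separation}, the only one which uses dependence directly, proves
separation of variables. Section \ref{sec:omin} gives a criterion for an
interval of cuts to be o-minimal. In Section \ref{sec:trichotomy} we prove the
trichotomy and discuss its scope.

\subsection{Notations and assumptions}

We work in a monster model $\fC$ of a complete theory $T=T^{eq}$. Parameter
sets are small, and ``definable'' allows parameters. For \th-forking and
$\uth$-rank we refer to \cite{On} and \cite{OU}. The \emph{Shelah expansion} of
a model is its expansion by all externally definable sets.

Throughout, $(L,<)$ is a definable dense linear order without endpoints. After
naming constants we assume that it is $\emptyset$-definable.

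\subsection{Minimal orders}

Rosiness will be used only through the two properties defined next. The name of
the first is taken from \cite{Si2}.

\begin{definition}
The order $L$ has \emph{topological rank $1$} if every definable equivalence
relation on $L$ with convex classes has only finitely many infinite classes.
\end{definition}

\begin{definition}
A type-definable set $P\subseteq L$ is \emph{geometric} if algebraic closure
satisfies exchange on $P$ over every base $A$ over which $P$ is type-definable.
For tuples from $P$ we write $u\ind_A x$ for algebraic independence.

A \emph{dependence} over such a base $A$ is a triple $(u,x,y)$, where $u,x$ are
finite tuples from $P$ with $u\ind_A x$, and $y\in P\cap\acl(Aux)$.
\begin{itemize}
\item It is \emph{trivial} if $y\in\acl(Au)\cup\acl(Ax)$.
\item It is \emph{linear} if it is trivial, or there are a finite tuple $w$
from $P$ with $w\ind_A ux$ and a single element $e\in P\cap\acl(Awu)$ such that
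$y\in\acl(Awex)$.
\end{itemize}
We call $P$ \emph{trivial} (\emph{linear}) if every dependence is trivial
(linear).
\end{definition}

Linearity says that, over an independent extension of the base, the parameter
$u$ of a hypersurface can be replaced by one point. It is a form of the weak
local modularity of Berenstein and Vassiliev \cite{BV}.

\begin{observation}\label{rosy}
Let $T$ be rosy.
\begin{enumerate}
\item Suppose that $P$ is type-definable over $A$, that $P$ is dense in $L$,
and that $\uth(a/A)\le1$ for all $a\in P$. Then $L$ has topological rank $1$
and $P$ is geometric.
\item Every interval of $L$ contains an interval of topological rank $1$.
\end{enumerate}
\end{observation}

\begin{proof}
(i) Exchange follows from symmetry of \th-forking. Suppose a convex equivalence
relation, defined over $B\supseteq A$, has infinitely many infinite classes.
Choose one whose code $e$ is not in $\acl(B)$, and an element $a\in P$ of this
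class with $a\notin\acl(Be)$. Since $e\in\dcl(Ba)$, the non-algebraic type
$\tp(a/Be)$ \th-forks over $B$. Hence $\uth(a/A)\ge2$, a contradiction.

(ii) Otherwise we can choose decreasing intervals $I_\xi$, increasing sets
$B_\xi$ and elements $e_\xi\in B_{\xi+1}\setminus\acl(B_\xi)$, for
$\xi<|T|^+$, such that $I_{\xi+1}$ lies in the class with code $e_\xi$ of a
$B_\xi$-definable equivalence relation. At limit stages we use saturation. The
type of a point in all the $I_\xi$ then \th-forks at every step, which
contradicts local character.
\end{proof}

\subsection{Definable cuts}

Let $\Lb$ be the set of nonempty proper definable initial segments of $L$ with
no greatest element, ordered by inclusion. We call its elements \emph{cuts},
and identify $a\in L$ with $(-\infty,a)$. Then $L$ is dense in $\Lb$. We write
$\Lb(A)$ for the set of cuts definable over $A$. A cut which is algebraic over
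$A$ belongs to $\Lb(A)$.

The cuts defined by the instances of a fixed formula, together with $L$, form a
$\emptyset$-definable set of imaginaries. We call such a set a \emph{sort}.
There are at most $|T|$ sorts, and any two are contained in a third. A subset
of $\Lb^n$ is \emph{definable} if it is a definable subset of $\Lambda^n$ for
some sort $\Lambda$. The members of a definable family are required to lie in a
common sort. A nonempty bounded definable subset of $\Lb$ has a supremum and an
infimum in $\Lb$, uniformly definably.

An \emph{interval} is a nonempty open interval of $\Lb$ with endpoints in $L$,
and a \emph{box} is a product of intervals. Boxes form a basis for the topology
of $\Lb^n$, and all topological notions refer to this topology. By saturation,
the intersection of a small number of boxes around a point contains a box
around that point.

The closure of a definable set $S$ need not be definable. But its \emph{trace}
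$\cl(S)\cap\Lambda^n$ on each sort is definable, uniformly in the parameters of
$S$, and so is the trace of the boundary of $\cl(S)$. The conditions ``$S$ is
dense in the box $V$'' and ``$S$ is nowhere dense'' are first order.

A continuous function from a box in $\Lb^n$ to $\Lb$ is \emph{definable} if its
restriction to $L^n$ is. Its restriction to every sort is then definable, by
taking limits. So such functions are closed under composition and under fixing
variables.

\begin{definition}
Let $K$ be the closure of an interval. A subset of $K^n$ is \emph{basic} if it
is the closure of a definable set. The \emph{envelope} $\cN_K$ is the structure
with universe $K$ and a predicate for every basic set.
\end{definition}

\subsection{The o-minimal trichotomy}

A point $a$ of an o-minimal structure is \emph{non-trivial} if, for some open
interval $I\ni a$, there is a definable continuous function on $I\times I$
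which is strictly monotone in each variable.

\begin{fact}[\cite{PS}, Trichotomy Theorem and Theorem 1.1]\label{PS}
Let $a$ be a non-trivial point of an $\aleph_1$-saturated o-minimal structure.
Then one of the following holds.
\begin{enumerate}
\item The structure induced on some convex neighborhood of $a$ is that of an
ordered vector space over an ordered division ring.
\item The structure induced on some open interval around $a$ is an o-minimal
expansion of a real closed field.
\end{enumerate}
In both cases a convex neighborhood of $a$ is a divisible ordered abelian group
whose addition is the restriction of a definable function.
\end{fact}

\section{Free tuples of cuts}\label{sec:free}

From now on \emph{$L$ has topological rank $1$}. The goal of this section is to
show that, near a generic point, the closure of a nowhere dense definable set
is the graph of a continuous function.

\subsection{Closures and fibers}

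\begin{lemma}\label{compact}
Let $(S_t)$ be a downward directed definable family of nonempty subsets of a
box in $\Lb^n$. Then the closures of the $S_t$ have a common point. It can be
chosen as a definable function of the parameters of the family.
\end{lemma}

\begin{proof}
Let $\pi_1$ be the first projection and $x_1=\sup_t\inf\pi_1(S_t)$. By
directedness, every $S_t$ meets $U\times\Lb^{n-1}$ for every interval
$U\ni x_1$. These intersections again form a directed family, and we repeat the
argument with the next coordinate.
\end{proof}

\begin{lemma}\label{onevar}
For every definable family of sets $S\subseteq\Lb$ there is $m$ such that each
$\cl(S)$ is a union of at most $m$ convex sets. In particular, the nowhere
dense members of the family have at most $m$ points.
\end{lemma}

\begin{proof}
Call two points of $L$ equivalent if they are equal or the closed segment
between them misses $\cl(S)$. This is a definable convex equivalence relation,
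and its infinite classes correspond to the convex components of
$\Lb\setminus\cl(S)$. So there are finitely many components. A class is
infinite as soon as it has two points, so compactness gives a uniform bound.
\end{proof}

For $S\subseteq\Lb^{n+1}$, a box $V\subseteq\Lb^n$ and an interval $W$, put
\[
S_V=\{y:\exists x\in V\ (x,y)\in S\},\qquad
S^W=\{x:\exists y\in W\ (x,y)\in S\}.
\]
If $C=\cl(S)$, then the fiber of $C$ over $x$ is
$C_x=\bigcap_{V\ni x}\cl(S_V)$.

\begin{lemma}\label{fibers}
Let $S\subseteq\Lb^{n+1}$ be definable and bounded, and let $C=\cl(S)$.
\begin{enumerate}
\item Every $C_x$ is a union of at most $m$ convex sets, where $m$ depends only
on the formula defining $S$. So $C_x$ is finite or contains an interval.
\item If $x\in\cl(S^W)$ then $C_x$ meets $\cl(W)$. In particular, the
projection of $C$ to $\Lb^n$ is the closure of the projection of $S$.
\item As $x$ ranges over a sort, finiteness of $C_x$ is a definable condition
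and the finite fibers form a definable family, uniformly in the parameters
of~$S$.
\item If $C_x$ is contained in a finite union $W$ of intervals, then
$C_{x'}\subseteq\cl(W)$ for all $x'$ near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $m$ from Lemma \ref{onevar} for the family $(S_V)$. Suppose
$y_0<z_1<y_1<\dots<z_m<y_m$, with $y_i\in C_x$ and $z_i\notin C_x$. For a small
enough $V\ni x$ no $z_i$ is in $\cl(S_V)$, which contradicts the choice of $m$.

(ii) Apply Lemma \ref{compact} to the sets $S_V\cap W$ with $V\ni x$.

(iii) The fiber $C_x$ contains an interval $I$ if and only if $S_V$ is dense in
$I$ for all $V\ni x$. So finiteness is definable. If $C_x$ is finite and
$y\in C_x$, choose $W\ni y$ with $\cl(W)\cap C_x=\{y\}$. The point produced in
(ii) is then $y$. Thus all finite fibers lie in one sort, on which the trace of
$C$ is definable.

(iv) If all the sets $S_V\setminus W$ with $V\ni x$ were nonempty, Lemma
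\ref{compact} would give a point of $C_x$ outside $W$. So $S_V\subseteq W$ for
some $V\ni x$.
\end{proof}

\subsection{Generic regularity}

\begin{definition}
Let $S$ and $C$ be as in Lemma \ref{fibers}. A point $x\in\Lb^n$ is
\emph{regular for $S$} if $C_x$ is finite and every interval which meets $C_x$
also meets $C_{x'}$ for all $x'$ near $x$.
\end{definition}

By Lemma \ref{fibers}(ii), the second condition is equivalent to the following:
whenever $W$ meets $C_x$, the set $S^W$ is dense in a box around $x$. So the
regular points in a given sort form a definable set, uniformly in the
parameters of $S$.

A \emph{monotone family} is a definable family $(D_Q)$ of nowhere dense subsets
of $\Lb^n$, indexed by the boxes $Q$ of some $\Lb^k$, such that
$D_Q\subseteq D_{Q'}$ whenever $Q'\subseteq Q$. If $D_Q$ is given only for a
definable collection of boxes closed under sub-boxes, we put $D_Q=\emptyset$
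for the other boxes.

\begin{proposition}\label{baire}
The following hold for every $n$.
\begin{itemize}
\item[$(B_n)$] The union of a monotone family of subsets of $\Lb^n$ is nowhere
dense.
\item[$(R_n)$] If $S\subseteq\Lb^{n+1}$ is definable, bounded and nowhere
dense, then in each sort the points which are not regular for $S$ form a
nowhere dense set.
\end{itemize}
\end{proposition}

\begin{proof}
It is enough to prove $(B_n)$ for families indexed by intervals. Indeed, the
sets $\bigcup_I D_{I\times Q}$ then form a monotone family in $Q$, and we
induct on $k$. The statement $(B_0)$ is trivial.

\smallskip\noindent\emph{Proof of $(B_1)$.}
By Lemma \ref{onevar} the sets $D_I$ are finite of bounded size. For $w\in L$
let $F(w)=\bigcup_{I\ni w}D_I$. This union is directed, so it equals $D_I$ for
some $I\ni w$. Hence $F(w)\subseteq F(w')$ for all $w'$ near $w$. Call two
points of $L$ equivalent if $F$ is constant on the closed segment between them.
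Given $I$, choose $w\in I\cap L$ with $|F(w)|$ maximal. Then $F$ is constant
near $w$, so the class of $w$ is infinite, and $D_I\subseteq F(w)$. There are
only finitely many infinite classes, so $\bigcup_ID_I$ is finite.

\smallskip\noindent\emph{$(B_n)$ implies $(R_n)$.}
Fix a sort $\Lambda$ and let $C=\cl(S)$. For an interval $I$ and a box
$Q\subseteq\Lb^2$ put
\begin{align*}
D_I&=\{x\in\Lambda^n: I\subseteq C_x\},\\
E_Q&=\{x\in\Lambda^n: x\text{ is in the boundary of }\cl(S^{(p,q)})
\text{ for all }(p,q)\in Q\cap L^2\},
\end{align*}
where $S^{(p,q)}=\emptyset$ if $p\ge q$. Since $C$ contains no box, $D_I$ is
nowhere dense. So is $E_Q$, and both families are monotone. It suffices to show
that a point $x\in\Lambda^n$ outside their unions is regular.

The fiber $C_x$ contains no interval, so it is finite. Let $y\in C_x\cap W$.
Choose intervals $I_1<y<I_2$ inside $W$. As $x\notin E_{I_1\times I_2}$, there
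are $p\in I_1$ and $q\in I_2$ such that $x$ is not in the boundary of
$\cl(S^{(p,q)})$. But $x$ belongs to this closure, so it is an interior point
of it. Thus $S^W$ is dense in a box around $x$.

\smallskip\noindent\emph{$(B_1)$, $(B_n)$ and $(R_n)$ imply $(B_{n+1})$.}
Let $(D_I)$ be a monotone family of subsets of $\Lambda^{n+1}$. Given a box
$V\times W$, we look for a sub-box which misses every $D_I$. We may assume
$D_I\subseteq V\times W$. Let $C^I=\cl(D_I)$, and let $R_I$ be the set of
points of $\Lambda^n$ which are not regular for $D_I$. By $(R_n)$, the sets
$\bigcap_{I'\subseteq I}R_{I'}$ form a monotone family. By $(B_n)$, some box
$V'\subseteq V$ misses its union. So for $x\in V'\cap\Lambda^n$, every $I$ has
a subinterval $I'$ such that $x$ is regular for $D_{I'}$.

For such $x$ all the fibers $C^I_x$ are finite, since
$C^I_x\subseteq C^{I'}_x$. By Lemma \ref{fibers}(iii), $(B_1)$ and Lemma
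\ref{onevar}, the sets $F(x)=\bigcup_IC^I_x$ are finite of bounded size. Choose
$x\in V'\cap\Lambda^n$ with $|F(x)|$ maximal. Choose an interval
$W'\subseteq W$ and intervals $W_y\ni y$ for $y\in F(x)$, all pairwise
disjoint.

Each $y\in F(x)$ lies in $C^I_x$ for some $I$ such that $x$ is regular for
$D_I$. So there is a box $V''\subseteq V'$ around $x$ such that $F(x')$ meets
every $W_y$ for all $x'\in V''\cap\Lambda^n$. By maximality, $F(x')$ misses
$W'$. Hence $V''\times W'$ misses every $D_I$.
\end{proof}

\subsection{Free tuples}

\begin{definition}
A finite tuple of cuts is \emph{free over $A$} if it lies in no nowhere dense
$A$-definable set. It is a \emph{circuit over $A$} if it is not free over $A$,
but all its proper subtuples are.
\end{definition}

Subtuples and permutations of free tuples are free. A single cut is free over
$A$ exactly when it is not in $\Lb(A)$. By saturation, every box contains a
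tuple from $L$ which is free over $A$. We will often use the following
principle:
\begin{itemize}
\item[$(*)$] If $a$ is free over $A$, $S$ is $A$-definable and $a\in\cl(S)$,
then $S$ is dense in a box around $a$.
\end{itemize}
It holds because the trace of the boundary of $\cl(S)$ on the sort of $a$ is
$A$-definable and nowhere dense. For instance, if $P\subseteq L$ is
type-definable over $A$ and $y\in P\setminus\acl(A)$, then $(*)$ and saturation
show that $P$ is dense in an interval around $y$.

\begin{lemma}\label{points}
Let $a$ be free over $A$, let $P\subseteq L$ be type-definable over $A$ and
dense in an interval $I$, and let $E$ be any small set. Then there is
$w\in P\cap I$ such that $w\notin\acl(E)$ and $a$ is free over $Aw$.
\end{lemma}

\begin{proof}
Suppose not. By compactness there are an $A$-definable set $X$ with
$P\subseteq X\subseteq L$, a finite set $F$, and an $A$-definable family
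$(D_w)$ of nowhere dense sets, such that $a\in D_w$ for all
$w\in(X\cap I)\setminus F$. For intervals $I'$ in which $X$ is dense, put
$D_{I'}=\bigcap_{w\in X\cap I'}D_w$. This is an $A$-definable monotone family.
Its union is nowhere dense by Proposition \ref{baire}. But it contains $a$, as
we see by taking $I'\subseteq I$ disjoint from $F$.
\end{proof}

Applying this repeatedly with $P=L$, we can name the endpoints of arbitrarily
small boxes around any given point while keeping $a$ free.

\begin{lemma}\label{graphs}
Let $S\subseteq\Lb^{n+1}$ be $A$-definable, bounded and nowhere dense, and let
$a\in\Lb^n$ be free over $A$. Then over some box around $a$, the set $\cl(S)$
is a finite disjoint union of graphs of continuous functions.
\end{lemma}

\begin{proof}
Let $C=\cl(S)$. By $(R_n)$ and $(*)$, for each sort some box around $a$
contains no irregular point of that sort. By saturation there is a box
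$V\ni a$ all of whose points are regular.

Let $k=|C_a|$. The points $x$ in the sort of $a$ with $|C_x|=k$ form an
$A$-definable set. By $(*)$ we may assume that it is dense in $V$. If some
$x\in V$ had $|C_x|>k$, then by regularity so would all nearby points. Hence
$|C_x|\le k$ on $V$.

Choose disjoint intervals $W_1,\dots,W_k$ around the points of $C_a$. After
shrinking $V$, every fiber $C_x$ with $x\in V$ meets every $W_i$. So it
consists of exactly one point $g_i(x)$ from each $W_i$. Regularity at the
points of $V$ says that the $g_i$ are continuous.
\end{proof}

\begin{corollary}\label{local}
Suppose that $a$ is free over $A$ and that $(a,b)$ lies in a nowhere dense
$A$-definable set $S$. Then $b\in\Lb(Aa)$. For every small enough interval
$W\ni b$, and then for every small enough box $V\ni a$, the set
$\cl(S)\cap(V\times W)$ is the graph of a continuous function $V\to W$. This
function is definable over $A$ and the endpoints of $V$ and $W$.
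\end{corollary}

\begin{proof}
Intersect $S$ with a box around $(a,b)$ whose endpoints keep $a$ free. This
does not change $\cl(S)$ near $(a,b)$, so Lemma \ref{graphs} gives the
function. It is definable by Lemma \ref{fibers}(iii), applied to
$S\cap(V\times W)$. In particular $b$ is an isolated point of the fiber of $S$
over $a$. The isolated points of this fiber form a nowhere dense
$Aa$-definable set, which is finite by Lemma \ref{onevar}.
\end{proof}

So near a circuit over $A$, the closure of a suitable $A$-definable set is the
graph of a continuous function in \emph{each} coordinate direction.

\section{Separation of variables in dependent theories}\label{sec:separation}

In this section \emph{$T$ is dependent}. Let $f(u,x)$ be an $A$-definable
partial function with values in $\Lb$, where $u$ and $x$ are finite tuples from
arbitrary sorts of $T$. We study the matrices $(f(u_i,x_j))_{i,j}$ all of whose
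entries are defined, and we begin with a single row.

\begin{lemma}\label{row}
There is $n$ such that no row $(f(u,x_1),\dots,f(u,x_n))$ is free over
$Ax_1\dots x_n$.
\end{lemma}

\begin{proof}
Suppose such a row is free. By $(*)$, the set of all rows
$(f(u',x_1),\dots,f(u',x_n))$ is dense in a box. Choose $(w_1,\dots,w_n)\in
L^n$ in this box. As $u'$ varies, the formula $f(u',x)<w$ cuts out every subset
of the $n$ pairs $(x_j,w_j)$. Since $T$ is dependent, this bounds $n$.
\end{proof}

Thus all rows lie in a nowhere dense set which depends on $x_1,\dots,x_n$. The
dependence may be discontinuous, and the union of these sets may be dense. The
key lemma removes these parameters, at the price of taking many rows together.

\begin{lemma}\label{key}
Let $t$ be a finite tuple. Let $r_1,r_2,\dots$ be tuples of cuts which have the
same type over $At$ and are not free over $At$. Then $(r_1,\dots,r_m)$ is not
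free over $A$ for some $m$.
\end{lemma}

\begin{proof}
Passing to the same minimal non-free subtuple of each $r_i$, we may assume that
$r_i=(a_i,b_i)$, where $a_i\in\Lb^k$ is free over $At$ and $b_i\in\Lb$. Fix an
$A$-definable family $(D_s)$ of nowhere dense sets such that $r_i\in D_t$ for
all $i$.

For a box $V\times W\subseteq\Lb^{k+1}$ and $z\in V\cap L^k$, consider the
fiber of $\cl(D_s\cap(V\times W))$ over $z$. If it is a single point, call this
point $h(s;z,V,W)$. By Lemma \ref{fibers}(iii), $h$ is an $A$-definable partial
function. We will show that if $r=(r_1,\dots,r_m)$ is free over $A$, then the
formula
\begin{equation}\label{formula}
h(s;z,V,W)<w
\end{equation}
shatters a set of $m$ tuples $(z,V,W,w)$ as $s$ varies. The formula does not
depend on $m$, so this proves the lemma.

By Corollary \ref{local} and Lemma \ref{points}, there are boxes
$V_i\times W_i\ni r_i$ with two properties. First, $\cl(D_t)\cap(V_i\times
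W_i)$ is the graph of a continuous function on $V_i$. Second, $r$ is free over
the set $A'$ obtained by adding all the endpoints to $A$. Let $Z$ be the set of
those $s$ for which each of the functions $h(s;\cdot,V_i,W_i)$ is defined and
continuous on $V_i\cap L^k$. Then $Z$ is $A'$-definable and $t\in Z$. For
$s\in Z$ and $z=(z_1,\dots,z_m)$ with $z_i\in V_i\cap L^k$, put
\[
g_s(z)=\big(h(s;z_1,V_1,W_1),\dots,h(s;z_m,V_m,W_m)\big)\in\Lb^m .
\]
The set $S$ of all pairs $(z,g_s(z))$ with $s\in Z$ is $A'$-definable. Taking
$s=t$, we see that its closure contains $r$, up to a permutation of
coordinates. By $(*)$, $S$ is dense in a box $V^*\times W^*$, where
$V^*\subseteq V_1\times\dots\times V_m$ and $W^*\subseteq\Lb^m$.

We now find a single $z$ over which $S$ is dense in $W^*$. For a box
$Q\subseteq W^*$ let
\[
O_Q=\{z\in V^*\cap L^{km}: g_s(z)\in Q\text{ for some }s\in Z\}.
\]
This set is dense in $V^*$. It is open in $L^{km}$, because each $g_s$ is
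continuous. So the sets $(V^*\cap L^{km})\setminus O_Q$ are nowhere dense, and
they form a monotone family. By Proposition \ref{baire}, some $z$ belongs to
every $O_Q$. For this $z$, the set $\{g_s(z):s\in Z\}$ is dense in $W^*$.

Choose $(w_1,\dots,w_m)\in W^*\cap L^m$. Then \eqref{formula} shatters the $m$
tuples $(z_i,V_i,W_i,w_i)$, as required.
\end{proof}

\begin{theorem}\label{matrix}
Let $T$ be dependent and let $L$ have topological rank $1$. For every definable
partial function $f(u,x)$ with values in $\Lb$ there are $m$ and $n$ such that
the set of all matrices $(f(u_i,x_j))_{i\le m,\,j\le n}$ is nowhere dense in
$\Lb^{mn}$.
\end{theorem}

\begin{proof}
Let $f$ be defined over $A$ and take $n$ from Lemma \ref{row}. Suppose the set
of $m\times n$ matrices is somewhere dense for every $m$. Then it is not
covered by finitely many nowhere dense sets. Let $\kappa>2^{|T|+|A|}$. By
compactness there are $x_1,\dots,x_n$ and $(u_i)_{i<\kappa}$ such that any
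finitely many of the rows $r_i=(f(u_i,x_j))_{j\le n}$ are jointly free over
$A$. Infinitely many $u_i$ have the same type over $Ax_1\dots x_n$. This
contradicts Lemmas \ref{row} and \ref{key}.
\end{proof}

The next theorem applies in two settings. In the first, $T$ is rosy, $\ind$ is
\th-independence, and $u,x$ are arbitrary finite tuples. In the second, $u,x$
are tuples from a geometric set $P$ which is type-definable over $A$, and
$\ind$ is algebraic independence.

\begin{theorem}[Separation of variables]\label{separation}
Let $T$ be dependent and let $L$ have topological rank $1$. Suppose
$u\ind_Ax$ and $y\in\Lb(Aux)$. Then there are a finite tuple $w\ind_Aux$,
consisting of $A$-conjugates of $u$ and $x$, and tuples $\alpha$, $\beta$,
$\gamma$ of $A$-conjugates of $y$, such that
\begin{itemize}
\item $\alpha\subseteq\Lb(Awu)$, $\beta\subseteq\Lb(Awx)$ and
$\gamma\subseteq\Lb(Aw)$;
\item $(y,\alpha,\beta,\gamma)$ is a circuit over $A$.
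\end{itemize}
In particular $y=G(\alpha,\beta,\gamma)$ for a definable continuous function
$G$, whose graph agrees near this point with the closure of an $A$-definable
set.
\end{theorem}

\begin{proof}
Write $y=f(u,x)$ with $f$ definable over $A$, and take $m,n$ from Theorem
\ref{matrix}. Let $x_1,\dots,x_n$ be realizations of $\tp(x/Au)$ which are
independent over $Au$. Let $u_1,\dots,u_m$ be realizations of
$\tp(u/Ax_1\dots x_n)$ which are independent over $Ax_1\dots x_n$. Then the
family of all the $u_i$ and $x_j$ is independent over $A$, and
$u_ix_j\equiv_Aux$ for all $i,j$.

The matrix $(f(u_i,x_j))$ is not free over $A$, so some of its entries form a
circuit. Let $(i,j)$ be the position of one of them. After applying an
automorphism over $A$, we may assume $u_i=u$ and $x_j=x$. Let $w$ list the
remaining $u_{i'}$ and $x_{j'}$. Let $\alpha$ list the other entries of the
circuit in row $i$, let $\beta$ list the other entries in column $j$, and let
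$\gamma$ list the rest. The last assertion is Corollary \ref{local}.
\end{proof}

By Observation \ref{rosy}(ii), every dense order in a dependent rosy theory,
whatever its rank, has a dense set of intervals to which these two theorems
apply.

\section{Gauges and o-minimality}\label{sec:omin}

Two definable sets may have closures which meet only in cuts, and it is not
clear that the intersection is basic. The following notion repairs this, and
takes the place of a group operation. Dependence is not used in this section.

\begin{definition}
A \emph{gauge} on an interval $J$ is a definable continuous function
$d:J\times J\to\Lb$, together with a point $o\in\Lb$, such that for all
$z,x\in J$ we have $d(z,x)=o$ if and only if $z=x$.
\end{definition}

Fix a gauge on $J$, and let $K\subseteq J$ be the closure of an interval. A
family of subsets of $K^n$ is \emph{uniformly basic} if it consists of the
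closures of the members of a definable family.

\begin{lemma}\label{intersections}
If $(S_t)$ is a nonempty definable family of subsets of $K^n$, then
$C=\bigcap_t\cl(S_t)$ is basic, uniformly in the parameters of the family.
\end{lemma}

\begin{proof}
Let $V$ be a box with $\cl(V)\subseteq J^n$, and let $I\ni o$ be an interval.
Let $Y(V,I)$ be the set of $z\in V\cap L^n$ such that for every $t$ there is
$s\in S_t$ with $d(z_i,s_i)\in I$ for all $i$. If $V$ contains a point
$x\in C$, then continuity of $d$ at the points $(x_i,x_i)$ shows that $Y(V,I)$
is nonempty for every $I$.

Conversely, suppose $Y(V,I)$ is nonempty for every $I$. Lemma \ref{compact}
gives a common point $z(V)\in\cl(V)$ of the closures of these sets, depending
definably on $V$. Fix $t$. For boxes $V'\ni z(V)$ and intervals $I\ni o$, the
sets
\[
\{(z,s): z\in Y(V,I)\cap V',\ s\in S_t,\ d(z_i,s_i)\in I\text{ for all }i\}
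\]
are nonempty and form a directed family. Let $(z^*,s^*)$ be a common point of
their closures. Then $z^*=z(V)$, and $d(z_i^*,s_i^*)=o$ for all $i$ by
continuity. So $z(V)=s^*\in\cl(S_t)$.

The points $z(V)$ therefore form a definable dense subset of $C$.
\end{proof}

Together with Lemma \ref{fibers}(ii), this shows that basic sets are closed
under finite unions and intersections, products, permutations of coordinates
and projections, all uniformly. Points and the relations $=$ and $\le$ are
basic.

Call a Boolean combination of basic subsets of $K^n$ \emph{constructible}. It
is a finite union of sets $\cl(S)\setminus\cl(S')$, and $S\setminus\cl(S')$ is
a definable dense subset of such a set. So a constructible set has definable
traces and a definable dense subset. Its closure, and the closure of its
projection, are basic.

\begin{lemma}\label{uniform}
Let $C\subseteq K^{n+1}$ be basic and nowhere dense. Then there is a nowhere
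dense basic set $D\subseteq K^n$ such that each point of $K^n\setminus D$ has a
neighborhood over which $C$ is a finite disjoint union of graphs of continuous
functions.
\end{lemma}

\begin{proof}
Take $m$ from Lemma \ref{fibers}(i). Let $\mathcal B$ be the set of boxes $V$
with $\cl(V)\subseteq K^n$ for which there are intervals $W_1,\dots,W_k$, with
$k\le m$ and with disjoint closures, such that:
\begin{itemize}
\item $C\cap(\cl(V)\times K)$ is covered by the sets $\cl(V)\times\cl(W_j)$;
\item $C$ meets each $\cl(V)\times\cl(W_j)$ in the graph of a function on
$\cl(V)$.
\end{itemize}
These functions are continuous on $V$, by Lemma \ref{fibers}(iv).

We claim that $\mathcal B$ is definable. Inclusions between members of
uniformly basic families are first order, since they can be tested on definable
dense subsets. The covering condition and totality of the functions are such
inclusions. So is single-valuedness, which says that the uniformly basic set
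\[
\{(x,y,y'): x\in\cl(V),\ y,y'\in\cl(W_j),\ (x,y)\in C,\ (x,y')\in C\}
\]
is contained in the set $y=y'$. This proves the claim.

By Lemma \ref{intersections}, the set
$D=\bigcap_{V\in\mathcal B}(K^n\setminus V)$ is basic. Every box in $K^n$
contains a point which is free over the parameters of $C$. By Lemma
\ref{graphs} it then contains a member of $\mathcal B$. So $D$ is nowhere
dense.
\end{proof}

\begin{proposition}\label{omin}
If $K$ lies in an interval with a gauge, then the sets definable in $\cN_K$ are
exactly the constructible sets, and $\cN_K$ is o-minimal.
\end{proposition}

\begin{proof}
By Lemma \ref{onevar}, a constructible subset of $K$ is a finite union of
convex sets, and their endpoints are definable cuts. So we only have to show
that projections of constructible sets are constructible.

Call $\Sigma\subseteq K^n$ a \emph{sheet} if there is a coordinate projection
$\rho:K^n\to K^{n-1}$ which is injective on $\Sigma$, and
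$\Sigma=F\cap\rho^{-1}(U)$ with $F$ basic and $U$ constructible. Then $\rho$
takes constructible subsets of $\Sigma$ to constructible sets. Indeed,
$\rho(C\cap\Sigma)=\rho(C\cap F)\cap U$ for basic $C$, and $\rho$ commutes with
Boolean operations inside $\Sigma$. If $\Sigma$ is a sheet, so is
$\Sigma\times K$.

\smallskip\noindent\emph{Claim.} Every nowhere dense basic set is covered by
finitely many sheets.

We use induction on the number of coordinates; in $K^0$ the set is empty. Let
$C=\cl(S)\subseteq K^{n+1}$ be nowhere dense, and take $D$ from Lemma
\ref{uniform}. Let $C^{(j)}$ be the set of $(x,y)$ such that $x\notin D$ and
$y$ is the $j$-th point of $C_x$. Only finitely many $C^{(j)}$ are nonempty.
Each is relatively open and closed in $C\setminus(D\times K)$. The set
$S\cap C^{(j)}$ is definable by Lemma \ref{fibers}(iii), and
\[
C^{(j)}=\cl(S\cap C^{(j)})\setminus(D\times K).
\]
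So $C^{(j)}$ is a sheet. The rest of $C$ lies in $D\times K$, which is covered
by finitely many sheets by induction. This proves the claim.

\smallskip
Now let $\pi:K^{n+1}\to K^n$ be the projection, and let $Y$ be a Boolean
combination of basic sets $C_1,\dots,C_r\subseteq K^{n+1}$. We prove by
induction on $n$ that $\pi(Y)$ is constructible. Let $C$ be the union of the
boundaries of the $C_i$ in $K^{n+1}$ and of $K^n\times\{\min K,\max K\}$. It is
basic and nowhere dense. Let $D$ be the union of the sets given by Lemma
\ref{uniform} for $C$ and for each $C\cap C_i$.

Fix $x\in K^n\setminus D$. Over a small box around $x$, the set $C$ is the
union of the graphs of continuous functions $g_0<\dots<g_k$, and each of these
graphs is contained in or disjoint from each $C_i$. For $x'$ in this box, the
vertical segment strictly between $g_l(x')$ and $g_{l+1}(x')$ misses the
boundary of $C_i$. So it too is contained in or disjoint from $C_i$: otherwise
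the supremum of a suitable definable subset of the segment would be a boundary
point. Which case occurs is constant for $x'$ near $x$, as we see from a
neighborhood of one point of the segment over $x$.

It follows that $\pi(Y)\setminus D$ is open and closed in $K^n\setminus D$.
Therefore
\[
\pi(Y)\setminus D=\cl\big(\pi(Y\setminus(D\times K))\big)\setminus D,
\]
which is constructible.

Finally, cover $D$ by finitely many sheets. Let $\Sigma$ be one of them, with
projection $\rho$. The set
$Y'=(\rho\times\mathrm{id})(Y\cap(\Sigma\times K))\subseteq K^n$ is
constructible. By induction, so is its projection $Y''$ to $K^{n-1}$. Hence
$\pi(Y)\cap\Sigma=\Sigma\cap\rho^{-1}(Y'')$ is constructible.
\end{proof}

\section{The trichotomy}\label{sec:trichotomy}

We can now put the pieces together. Separation of variables turns a non-trivial
dependence into a continuous function of at least two variables. This function
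gives a gauge, and so an o-minimal envelope. If the envelope is linear, then so
was the dependence.

\subsection{The main theorem}

\begin{theorem}\label{trichotomy}
Let $T$ be dependent, let $L$ have topological rank $1$, and let $P\subseteq L$
be geometric. Let $(u,x,y)$ be a non-trivial dependence over $A$.
\begin{enumerate}
\item There is a closed interval $K\subseteq\Lb$, with $y$ in its interior,
such that $\cN_K$ is o-minimal and $y$ is a non-trivial point of $\cN_K$. The
trace on $L$ of every set definable in $\cN_K$ is definable in $\fC$.
\item If the dependence is not linear, then $\cN_K$ defines a real closed field
on an open interval around $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $L$ is ordered, $y\in\dcl(Aux)$. Take $w,\alpha,\beta,\gamma$ from
Theorem \ref{separation}, and write
$c=(c_1,\dots,c_k)=(\alpha,\gamma,\beta)$. The $c_i$ are $A$-conjugates of $y$,
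so they belong to $P\setminus\acl(A)$.

If $\alpha$ were empty, Corollary \ref{local} would give $y\in\dcl(Awx)$. As
$w\ind_Aux$ and $y\in\acl(Aux)$, this would imply $y\in\acl(Ax)$. So $\alpha$
is nonempty, and by symmetry so is $\beta$. Thus $k\ge2$.

Let $S$ be a nowhere dense $A$-definable set containing $(y,c)$. Apply
Corollary \ref{local} in each direction. We obtain definable continuous
functions $G,g_1,\dots,g_k$ such that, for all $(z,t_1,\dots,t_k)$ near $(y,c)$
and all $i$,
\begin{equation}\label{circuit}
(z,t)\in\cl(S)\iff z=G(t)\iff t_i=g_i(z,(t_j)_{j\ne i}).
\end{equation}

\smallskip\noindent\emph{Proof of (i).}
Put $h_i(z)=g_i(z,(c_j)_{j\ne i})$. By \eqref{circuit}, $h_i$ is a
homeomorphism from a neighborhood of $y$ onto a neighborhood of $c_i$. Its
inverse is obtained from $G$ by fixing the other variables at $c$. For $z,z'$
near $y$ define
\[
d(z,z')=g_2\big(z',h_1(z),c_3,\dots,c_k\big).
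\]
By \eqref{circuit}, $d(z,z')=c_2$ if and only if
$z'=G(h_1(z),c_2,\dots,c_k)$, that is, if and only if $z'=z$. So $d$ is a gauge
on an interval around $y$. Let $K$ be the closure of a smaller interval
$J\ni y$. By Proposition \ref{omin}, $\cN_K$ is o-minimal and its definable
sets have definable traces.

Now put
\[
H(z_1,\dots,z_k)=G(h_1(z_1),\dots,h_k(z_k)).
\]
Choose an interval $I\ni y$ with $\cl(I)\subseteq J$, so small that $H$ is
defined on $\cl(I)^k$, takes values in $J$ there, and is injective in each
variable separately. The last condition can be met by \eqref{circuit}. The
graph of $H$ over $\cl(I)^k$ is basic, so $H$ is definable in $\cN_K$. By
o-minimality, $H(z_1,z_2,y,\dots,y)$ is strictly monotone in each variable.
Thus $y$ is non-trivial.

\smallskip\noindent\emph{Proof of (ii).}
Let $\cN_0$ be the structure $(J,<,H{\restriction}I^k)$. It is o-minimal, and
$y$ is non-trivial in it. It is also $\aleph_1$-saturated. Indeed, a
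non-algebraic $1$-type over a countable set is determined by a cut in a
countable definable closure, and such a cut is filled by a point of $L$. So
Fact \ref{PS} applies. In its second case we have the required field. We assume
the first case and show that the dependence is linear.

Split the variables of $G$ as $(a,b)$, where $a$ corresponds to
$(\alpha,\gamma)$ and $b$ to $\beta$. Call a box $V_1\times V_2$ in the domain
of $G$ \emph{additive} if for all tuples $a,a'\in V_1$ and $b,b'\in V_2$ from
$L$,
\[
G(a,b')=G(a',b')\ \Longrightarrow\ G(a,b)=G(a',b).
\]
Functions definable in an ordered vector space are piecewise affine. So every
neighborhood of $(y,\dots,y)$ contains a box on which $H$ is affine, and there
$H$ satisfies the same implication. The $h_i$ are homeomorphisms acting on
separate coordinates. Hence every neighborhood of $c$ contains an additive box.

We next show that $c$ itself lies in an additive box. Recall that $P$ is dense
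near $y$ and near each $c_i$. By Lemma \ref{points}, we can choose the domain
and range of $G$ in Corollary \ref{local} with endpoints in $P$, so that $c$ is
free over the set $A'$ obtained by adding these endpoints to $A$. We also take
each endpoint outside the algebraic closure of $Awux$ and the previous
endpoints. Then $G$ is definable over $A'$.

Let $O$ be the set of points of $L^k$ which lie in an additive box. It is
$A'$-definable and open in $L^k$, so $(\cl(O)\cap L^k)\setminus O$ is
$A'$-definable and nowhere dense. Since $c\in\cl(O)\cap L^k$ is free over $A'$,
we get $c\in O$.

Sub-boxes of additive boxes are additive. So there is an additive box
$V_1\times V_2\ni c$ whose endpoints are again in $P$, each outside the
algebraic closure of everything chosen before. Let $w'$ consist of $w$ and all
the endpoints chosen so far, and put $B=Aw'$. Then $w'\ind_Aux$, the function
$G$ and the boxes $V_1,V_2$ are defined over $B$, and
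\[
a_0:=(\alpha,\gamma)\subseteq\dcl(Bu),\qquad \beta\subseteq\dcl(Bx),\qquad
y=G(a_0,\beta).
\]

Choose $(x',\beta',y')\equiv_{Bu}(x,\beta,y)$ with $x'\ind_{Bu}x$. Since
$x\ind_Bu$, we have $w'x'\ind_Aux$. Also $\beta'\in V_2$,
$\beta'\subseteq\dcl(Bx')$, and
\[
y'=G(a_0,\beta')\in P\cap\dcl(Bx'u).
\]
If $a\in V_1$ is any tuple from $L$ with $G(a,\beta')=y'$, then additivity
gives $G(a,\beta)=G(a_0,\beta)=y$. This defines $y$ over $B$, $\beta'$, $y'$
and $\beta$. So $y\in\dcl(Bx'y'x)$, and the tuple $w'x'$ and the element $e=y'$
witness that the dependence is linear.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{shelah}
Let $T$ be dependent, let $L$ have topological rank $1$, and let $P\subseteq L$
be geometric. Then exactly one of the following holds.
\begin{enumerate}
\item $P$ is trivial.
\item $P$ is linear and not trivial, and the Shelah expansion of every
$\aleph_1$-saturated model of $T$ interprets $(\R,+,<)$.
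\item $P$ is not linear, and the Shelah expansion of every
$\aleph_1$-saturated model of $T$ interprets $(\R,+,\cdot)$.
\end{enumerate}
If $L$ is definably complete, then in case \textup{(iii)} a real closed field
is definable in $\fC$ on an interval of $L$.
\end{corollary}

\begin{proof}
Suppose $P$ is not linear, and let $R$ be the field given by Theorem
\ref{trichotomy}. Consider the traces on $L$ of $R$, of the sets $x<q$ for $q$
rational, and of the relations
\[
|x-x'|<w,\qquad |x+x'-x''|<w,\qquad |xx'-x''|<w .
\]
They are definable over a countable set. After applying an automorphism, we may
assume that this set lies in a given $\aleph_1$-saturated model $M$.

Let $\mathcal O$ be the set of points of $L(M)\cap R$ which are bounded in
absolute value by an integer, and let $\mathfrak m$ be the set of infinitesimal
ones. Both are convex in $L(M)$, hence externally definable. By density of $L$
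and saturation of $M$, the standard part map $\st:\mathcal O\to\R$ is onto. We
have $\st(x)+\st(x')=\st(x'')$ if and only if $|x+x'-x''|<w$ for all positive
$w\in\mathcal O\setminus\mathfrak m$. Equality and multiplication of standard
parts are defined in the same way. So $(M,\mathcal O,\mathfrak m)$ interprets
the real field.

If $P$ is merely non-trivial, use the ordered group given by Fact \ref{PS} in
$\cN_0$. The same argument, with the rational multiples of a fixed positive
element in place of the rationals, gives $(\R,+,<)$.

If $L$ is definably complete then $\Lb=L$, so every set definable in $\cN_K$ is
definable in $\fC$.
\end{proof}

\begin{corollary}\label{rosycor}
Let $T$ be dependent and rosy. The conclusions of Theorem \ref{trichotomy} and
Corollary \ref{shelah} hold when
\begin{itemize}
\item $P=L$ is any definable dense linear order without endpoints of
$\uth$-rank $1$, or
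\item $P$ is the set of realizations of a \th-minimal type which is dense in a
definable dense linear order $L$ without endpoints.
\end{itemize}
\end{corollary}

\begin{proof}
By Observation \ref{rosy}(i).
\end{proof}

\begin{remark}
The first case covers every infinite linearly ordered definable set $X$ of
$\uth$-rank $1$ on which $\exists^\infty$ is eliminated. On such a set, having
finitely many points in between is a definable equivalence relation with
classes of bounded size. The least elements of the classes form a dense order,
and each point of $X$ is interalgebraic with one of them.
\end{remark}

\bigskip

We end with some comments on the scope of these results. The field is found on
the cuts of $L$, and without definable completeness we do not claim that it is
interpretable in $T$. The distinction is a real one: Walsberg \cite{Wa} gives a
weakly o-minimal structure which interprets no infinite group, although its
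Shelah expansion interprets an infinite field.

We have also assumed that the minimal set comes with an order. Simon \cite{Si1}
proved that every unstable dependent theory has a $\bigvee$-definable linear
quasi-order with an infinite quotient. We have not shown that an unstable
\th-minimal set carries a definable order of the kind used here, and we have
not treated orders with infinite discrete intervals. Whenever a non-linear
\th-minimal set does carry a dense order, Corollary \ref{rosycor} produces a
field on its cuts, even if its algebraic closure resembles that of one of the
examples in \cite{Hr}.

\end{document}
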